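\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Reproducing groups for the mock metaplectic representation]{Reproducing groups for the mock metaplectic representation: arbitrary stabilizers and a phase space criterion}
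\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Mari and De Vito determined when the mock metaplectic representation of $\R^n\rtimes H$ on $L^2(\R^d)$ has admissible vectors, assuming locally closed dual orbits and compact stabilizers. We give necessary and sufficient conditions for arbitrary stabilizers. For non-unimodular groups with $n=d$ we also remove the hypothesis on the orbits. The main tool is that every square integrable representation of a second countable non-unimodular group, of type I or not, has an admissible vector. For polynomial data and amenable stabilizers our conditions reduce to the convergence of an integral in phase space. We also prove that a closed amenable subgroup $G$ of $Sp(d,\R)$ is reproducing if and only if it is non-unimodular and $\int_Ge^{-|gw|^2}dg<\infty$ for almost every $w\in\R^{2d}$. An example shows that amenability cannot be omitted.
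\end{abstract}

\maketitle

\section{Introduction}
A unitary representation $\pi$ of a locally compact group $G$ on a Hilbert space $\cH$ is called \emph{reproducing} if there is a vector $\eta$, said to be \emph{admissible}, such that
\begin{equation}\label{RF}
\|f\|^2=\int_G|\scal{f}{\pi_g\eta}|^2\,dg,\qquad f\in\cH.
\end{equation}
The continuous wavelet and shearlet transforms are instances of \eqref{RF}, and both come from restricting the metaplectic representation to a triangular subgroup of $Sp(d,\R)$. To treat such restrictions together, De Mari and De Vito \cite{DD} introduced the mock metaplectic representation $U$ of $G=\R^n\rtimes H$. It is built from an action of $H$ on $\R^d$ and an equivariant map $\Phi:\R^d\to\R^n$.

Their main results, Theorems 8 and 9 of \cite{DD}, decide whether $U$ is reproducing under two hypotheses: the $H$-orbits in the image of $\Phi$ are locally closed, and almost all their stabilizers are compact. Theorem 10 of \cite{DD} then identifies the reproducing triangular subgroups of $Sp(d,\R)$ with $n=d$ and locally closed orbits. Neither hypothesis is necessary for \eqref{RF}, and our purpose is to see what happens without them.

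The closest earlier results are the following. F\"uhr \cite{F02,F05} proved that every subrepresentation of the regular representation $\lambda_G$ of a non-unimodular group is reproducing, provided that $\lambda_G$ is of type I. For general groups, \cite{GW} translates the existence of admissible vectors into a spectral condition on convolution operators. The case $\Phi=\mathrm{id}$ is settled in \cite{F10}, and F\"uhr and Rashidi \cite{FR} have recently extended that analysis to affine dual actions. In both settings regular orbits and compact stabilizers are necessary. Currey and Oussa \cite{CO} treat monomial representations of exponential groups by the orbit method. For subgroups of $Sp(d,\R)$ there is a sufficient condition in terms of the Wigner distribution \cite{CDNT06}, and there is a case-by-case study of connected triangular groups when $d=2$ \cite{ADDM}.

Our results are as follows. A representation is called \emph{square integrable} if it is contained in a multiple of $\lambda_G$.
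\begin{itemize}
\item Theorem~\ref{T1} removes the type I hypothesis from F\"uhr's theorem: for any non-unimodular group, reproducing and square integrable representations are the same. This is needed because the groups considered here may fail to be of type I.
\item Theorem~\ref{T2} decides when $U$ is reproducing, with no hypothesis on the stabilizers, in terms of their representations on the fibers of $\Phi$. It contains the existence criteria of Theorems 8 and 9 of \cite{DD}.
\item Theorem~\ref{T3} assumes nothing about orbits or stabilizers. It gives a geometric condition for square integrability which is always sufficient, and is necessary when $n=d$.
\item Theorem~\ref{T4} makes the criterion explicit for all $n\le d$ when the data are polynomial and the stabilizers are amenable. If $H$ itself is amenable, the orbits may be arbitrary.
\item Theorem~\ref{T5} characterizes the reproducing groups among all closed amenable subgroups of $Sp(d,\R)$, in every dimension. They need not be triangular, connected or of type I. Corollary~\ref{dimension} deduces the bound $\dim G\le d^2+1$ for all non-unimodular reproducing subgroups, amenable or not.
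\end{itemize}

We do not obtain a geometric criterion for non-amenable stabilizers. There Theorem~\ref{T2} leads to the square integrability of homogeneous spaces, for which sufficient conditions in the reductive case are given in \cite{MO}. The examples in Section~\ref{examples} show that the regularity hypothesis in Theorem~\ref{T2} and the amenability hypotheses in Theorems~\ref{T4} and~\ref{T5} cannot be dropped.

\section{Notation and assumptions}
Groups are locally compact and second countable. Haar measures are left invariant, and $\int f(gs)\,dg=\Delta_G(s)^{-1}\int f(g)\,dg$. Representations are unitary, strongly continuous and act on separable spaces. We write $\pi\le\pi'$ if $\pi$ is equivalent to a subrepresentation of $\pi'$, and $m\pi$ for the sum of $m\in\{1,2,\dots,\infty\}$ copies of $\pi$. The two lemmas of this section are essentially known, see \cite{Rie,F05,AP}. We prove them in the form that we need.

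\subsection{Square integrable representations}
Put $V_\eta f(g)=\scal{f}{\pi_g\eta}$. We call $\eta$ a \emph{Bessel vector} if $V_\eta$ is bounded from $\cH$ to $L^2(G)$. Bessel vectors form an invariant linear subspace, and $V_{T\eta}=V_\eta T^*$ for every intertwining operator $T$. In particular, subrepresentations of reproducing representations are reproducing. A countable family $\{\eta_i\}$ is \emph{admissible} if $\sum_i\|V_{\eta_i}f\|^2=\|f\|^2$ for all $f$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(i)] The representation $\pi$ is square integrable if and only if its Bessel vectors are dense, if and only if it has an admissible family.
\item[(ii)] Let $G$ be unimodular and $\pi$ square integrable. The number
\[
\dim_G\pi=\sum_i\|\eta_i\|^2\in[0,\infty]
\]
does not depend on the admissible family. It also equals $\int\|\xi_t\|^2dt$ for every measurable family $\{\xi_t\}$ on a $\sigma$-finite measure space such that $\int\|V_{\xi_t}f\|^2dt=\|f\|^2$ for all $f$. Moreover, $\pi$ is reproducing if and only if $\pi\le\lambda_G$ and $\dim_G\pi<\infty$.
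\item[(iii)] Let $L$ be a closed subgroup. If $\pi$ is square integrable, so is $\pi|_L$. If $G/L$ has a finite invariant measure the converse holds, and for unimodular $G$ we then have $\dim_L\pi=\vol(G/L)\dim_G\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An admissible family embeds $\pi$ in $\infty\lambda_G$. The functions in $C_c(G)$ are Bessel vectors for $\lambda_G$, so Bessel vectors are dense in every subrepresentation of $\infty\lambda_G$. Suppose now that they are dense. If $\xi\ne0$ is Bessel and $B=V_\xi^*V_\xi$, then for small $\varepsilon>0$ the vector $B^{-1/2}1_{[\varepsilon,\infty)}(B)\xi$ is admissible for the nonzero invariant subspace $1_{[\varepsilon,\infty)}(B)\cH$. By Zorn's lemma $\pi$ is a direct sum of reproducing representations, and this gives an admissible family.

(ii) Unimodularity gives $\|V_\eta\xi\|=\|V_\xi\eta\|$. Hence
\[
\int\|\xi_t\|^2dt=\sum_i\int\|V_{\eta_i}\xi_t\|^2dt=\sum_i\int\|V_{\xi_t}\eta_i\|^2dt=\sum_i\|\eta_i\|^2.
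\]
In the last assertion necessity is clear. Conversely, let $\cH=PL^2(G)$, with $P$ an invariant projection. By Young's inequality, for $\phi\in C_c(G)$,
\[
\|P\phi\|^2=\sum_i\|V_{\eta_i}\phi\|^2\le\|\phi\|_1^2\dim_G\pi.
\]
Thus, if $(\phi_k)$ is an approximate identity, a subsequence of $(P\phi_k)$ converges weakly to some $\eta\in\cH$. For $f\in\cH$ the corresponding functions $V_{\phi_k}f$ tend to $V_\eta f$ pointwise and to $f$ in $L^2(G)$. So $V_\eta f=f$.

(iii) The restriction $\lambda_G|_L$ is a multiple of $\lambda_L$. If $G/L$ has a finite invariant measure, then
\[
\int_G|\scal f{\pi_g\eta}|^2dg=\int_{G/L}\int_L|\scal{\pi_g^{-1}f}{\pi_l\eta}|^2\,dl\,d\dot g .
\]
An admissible family for $L$, divided by $\vol(G/L)^{1/2}$, is therefore admissible for $G$.
\end{proof}

If $G$ is compact, every representation is square integrable. Summing the admissibility identity over an orthonormal basis then gives
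\begin{equation}\label{cptdim}
\dim_G\pi=\dim\cH/\vol G.
\end{equation}

\subsection{Dissipative actions}
Let $G$ act measurably on a standard Borel space with a $\sigma$-finite quasi-invariant measure. The action is \emph{regular} if some invariant conull Borel set has a standard orbit space or, equivalently, if some such set has a Borel transversal. Continuous actions on locally compact second countable spaces with locally closed orbits are regular \cite{Eff}. The action is \emph{dissipative} if there is a Borel function $\varphi\ge0$ such that
\begin{equation}\label{diss}
0<\int_G\varphi(g^{-1}w)\,dg<\infty\qquad\text{for almost every }w.
\end{equation}
The integral is an invariant function of $w$, so it can be normalized to be $1$. Such actions are called weakly admissible in \cite{F10}, where Theorem 12 states:
\begin{itemize}
\item[(F)] \emph{an action is dissipative if and only if it is regular and almost every stabilizer is compact.}
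\end{itemize}

\begin{lemma}\label{L2}
\begin{itemize}
\item[(i)] Suppose that the measure is invariant, and let $F>0$ be integrable. The action is dissipative if and only if $I(w)=\int_GF(gw)\,dg$ is finite almost everywhere.
\item[(ii)] If $G$ acts dissipatively, so does every closed subgroup $L$. The converse holds if $G/L$ has a finite invariant measure.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $I(gw)=\Delta_G(g)^{-1}I(w)$. If $I$ is finite almost everywhere, $\varphi=F/I$ makes the integral in \eqref{diss} equal to $1$. Conversely, for a normalized $\varphi$, Tonelli's theorem gives $\int\varphi I=\int F<\infty$. So $\varphi$ vanishes almost everywhere on the invariant set $\{I=\infty\}$, which is then null by \eqref{diss}.

(ii) Choose a Borel set of representatives $c$ of the cosets $Lg$, and write $g=lc$, $dg=dl\,dc$. If $\varphi$ satisfies \eqref{diss} for $G$, then $\int\varphi(c^{-1}w)\,dc$ does so for $L$. If $\varphi$ is normalized for $L$ and $G/L$ has finite invariant measure, then $\int_G\varphi(g^{-1}w)\,dg=\vol(G/L)$ almost everywhere.
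\end{proof}

\subsection{The mock metaplectic representation}
We keep the setting of \cite{DD}. The group $H$ acts linearly on $\R^n$ by $y\mapsto h[y]$, and $\alpha(h)=|\det h[\cdot]|^{-1}$. The semidirect product $G=\R^n\rtimes H$ is formed with the contragredient action, so that
\[
dg=\alpha(h)^{-1}da\,dh,\qquad\Delta_G=\Delta_H/\alpha.
\]
The group $H$ also acts continuously on $\R^d$ by smooth maps $x\mapsto h.x$ of constant Jacobian $\beta(h)$, and $\Phi:\R^d\to\R^n$ is a $C^1$ map with $\Phi(h.x)=h[\Phi(x)]$. Then
\[
U_{(a,h)}f(x)=\beta(h)^{-1/2}e^{-2\pi i\scal{\Phi(x)}a}f(h^{-1}.x),\qquad f\in L^2(\R^d).
\]

\medskip\noindent
{\sc Assumption.} As in \cite{DD}, the critical points of $\Phi$ form a null set.
\medskip

This costs nothing whenever Sard's theorem applies, in particular if $n=d$ or $\Phi$ is smooth. Indeed, a critical set of positive measure would then give $U|_{\R^n}$ a singular spectral part, and $U$ could not be square integrable.

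Let $X$ be the open invariant set of regular points, $Y=\Phi(X)$ and $X_y=X\cap\Phi^{-1}(y)$. We use Theorem 2 and Lemma 4 of \cite{DD}. The coarea formula gives $dx=\int_Y\nu_y\,dy$, where $\nu_y$ is the Riemannian measure of $X_y$ divided by the Jacobian of $\Phi$, and $y\mapsto\int\phi\,d\nu_y$ is continuous for $\phi\in C_c(X)$. Put $\cK_y=L^2(X_y,\nu_y)$. The maps
\[
T_h:\cK_y\to\cK_{h[y]},\qquad T_hu(x)=(\alpha(h)\beta(h))^{-1/2}u(h^{-1}.x),
\]
are unitary, and $T_hT_k=T_{hk}$. They define a representation $\Lambda_y$ of the stabilizer $H_y$ on $\cK_y$. We represent $f\in L^2(\R^d)$ by a Borel function whose restrictions $f_y$ to $X_y$ all belong to $\cK_y$. Then
\begin{equation}\label{Ufib}
(U_{(a,h)}f)_y=\alpha(h)^{1/2}e^{-2\pi i\scal ya}\,T_hf_{h^{-1}[y]}.
\end{equation}

\section{Main results}

\subsection{Non-unimodular groups}
As in \cite{F02}, the modular function is used to make Bessel vectors small. There the small pieces are assembled by means of the Plancherel decomposition. We use the comparison of projections instead.

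\begin{theorem}\label{T1}
Let $G$ be any non-unimodular locally compact second countable group. A representation of $G$ is reproducing if and only if it is square integrable. In particular, $\lambda_G$ is reproducing.
\end{theorem}

\begin{proof}
It suffices to show that $\infty\lambda_G$ is reproducing. Let $\cM$ be the commutant of $\lambda_G$ and let $\psi$ be its Plancherel weight \cite[VII.2--3]{Tak}. This weight is faithful, normal and semifinite. For $x\in\cM$ we have $\psi(xx^*)=\|\xi\|^2$ if $x=V_\xi$ for a Bessel vector $\xi\in L^2(G)$, that is, if $x^*$ is right convolution by $\xi$. Otherwise $\psi(xx^*)=\infty$.

Two consequences will be used. First, if $q\in\cM$ is a projection of finite weight, then $q=V_\xi$ for some $\xi$, and $q\xi$ is admissible for $qL^2(G)$. Second, fix $s$ with $\delta=\Delta_G(s)<1$ and consider the unitary $\rho\in\cM$ given by $\rho f(g)=\delta^{1/2}f(gs)$. Since $\rho V_\xi=\delta^{1/2}V_{\lambda_G(s)\xi}$,
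\begin{equation}\label{scale}
\psi(\rho b\rho^*)=\delta\,\psi(b),\qquad b\in\cM_+.
\end{equation}

\noindent{\bf Claim:} every nonzero central projection $c$ majorizes a nonzero properly infinite projection of finite weight.

By semifiniteness and the spectral theorem there is a projection $0\ne p\le c$ with $\psi(p)<\infty$. Put $p_k=\rho^kp\rho^{-k}\le c$ for $k\ge0$. By \eqref{scale}, $\sum_k\psi(p_k)<\infty$. Since $\psi$ is faithful and $\sigma$-weakly lower semicontinuous, $0$ is the only $\sigma$-weak cluster point of $(p_k)$. Hence $p_k\to0$ $\sigma$-weakly.

Let $a_m=p_0+\dots+p_m$. The function $t/(1+t)$ is operator monotone, so $a_m(1+a_m)^{-1}$ increases to an operator $b$ such that
\[
\tfrac12p_k\le b\le c\quad(k\ge0),\qquad\psi(b)\le\sum_k\psi(p_k)<\infty.
\]
The projection $q=1_{[1/4,1]}(b)$ satisfies $q\le c$ and $q\le4b$, so it has finite weight. From $b\le q+\frac14$ we obtain $p_kqp_k\ge\frac14p_k$. In the polar decomposition $qp_k=v_k|qp_k|$ we therefore have $v_k^*v_k=p_k$, and the projections $e_k=v_kv_k^*\le q$ satisfy
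\[
qp_kq=v_k(p_kqp_k)v_k^*\ge\tfrac14e_k .
\]
All the $e_k$ are equivalent to $p$, hence to each other in $q\cM q$. If $q$ were finite, $q\cM q$ would have a faithful normal tracial state $\tau$, because its predual is separable. Then $\tau(qp_kq)\ge\frac14\tau(e_0)>0$ for every $k$, contrary to $p_k\to0$. So $q$ is not finite, and its properly infinite central part proves the claim.

Take now a maximal family $\{q_j\}_{j\ge1}$ of nonzero properly infinite projections of finite weight with orthogonal central supports. It is countable, and by the claim the central supports add up to $1$. Conjugating $q_j$ by a power of $\rho$ preserves its central support, so by \eqref{scale} we may assume that $\psi(q_j)\le2^{-j}$. Then $q_\infty=\sum_jq_j$ has finite weight, is properly infinite and has central support $1$. For the subrepresentation $\sigma$ of $\lambda_G$ on $q_\infty L^2(G)$, these three properties give, respectively, that $\sigma$ is reproducing, that $\sigma\simeq\infty\sigma$, and that $\infty\sigma\simeq\infty\lambda_G$.
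\end{proof}

\subsection{Reduction to fibers}
We return to $G=\R^n\rtimes H$. For $\eta\in L^2(\R^d)$, $y\in Y$ and $u\in\cK_y$, put
\[
Q_y^\eta(u)=\int_H|\scal u{T_h\eta_{h^{-1}[y]}}|^2\,dh.
\]
The next lemma follows the proof of Theorem 3 of \cite{DD}. For a family with one element it describes all admissible vectors, whatever the orbits and stabilizers are.

\begin{lemma}\label{L3}
For all $f,\eta\in L^2(\R^d)$,
\begin{equation}\label{fib}
\|V_\eta f\|^2=\int_YQ^\eta_y(f_y)\,dy .
\end{equation}
A family $\{\eta_i\}$ is admissible for $U$ if and only if, for almost every $y$,
\begin{equation}\label{cald}
\sum_iQ_y^{\eta_i}(u)=\|u\|^2\qquad\text{for all }u\in\cK_y.
\end{equation}
The set of points $y$ at which \eqref{cald} holds is Borel and $H$-invariant.
\end{lemma}

\begin{proof}
By \eqref{Ufib}, $a\mapsto V_\eta f(a,h)$ is the inverse Fourier transform of the integrable function $\alpha(h)^{1/2}\scal{f_y}{T_h\eta_{h^{-1}[y]}}$. The theorems of Plancherel and Tonelli give \eqref{fib}, with values in $[0,\infty]$. Thus \eqref{cald} is sufficient.

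Conversely, choose a countable set $\mathcal D\subset C_c(X)$ whose restrictions are dense in every $\cK_y$. Apply admissibility and \eqref{fib} to $f=(1_E\circ\Phi)\phi$, for $\phi\in\mathcal D$ and all Borel sets $E$. It follows that, for almost every $y$, the equality in \eqref{cald} holds on $\mathcal D$. Its left side is lower semicontinuous by Fatou's lemma, so it is at most $\|u\|^2$ for every $u$. It is then a bounded quadratic form, and equality holds everywhere. This also shows that \eqref{cald} is a Borel condition on $y$. Invariance follows from $Q^\eta_{h[y]}(T_hu)=Q_y^\eta(u)$.
\end{proof}

\subsection{Arbitrary stabilizers}
In this subsection the action of $H$ on $Y$ is regular. After discarding an invariant null set, we fix a Borel transversal $Z\subset Y$. Lebesgue measure disintegrates as $dy=\int_Z\tau_z\,dz$, where $dz$ is a pseudo-image measure and $\tau_z$ is a nonzero measure on $H[z]$ with $\tau_z(h[E])=\alpha(h)^{-1}\tau_z(E)$. See \cite[Theorem 2.1]{KL} and \cite[Section 3.4]{DD}. We normalize the Haar measure of $H_z$ by Weil's formula
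\begin{equation}\label{weil}
\int_H\phi(h)\,\frac{dh}{\alpha(h)}=\int_{H[z]}\int_{H_z}\phi(h(y)s)\,ds\,d\tau_z(y),
\end{equation}
where $h(\cdot)$ is a Borel map with $h(y)[z]=y$. The existence of $\tau_z$ implies that $\Delta_{H_z}=\Delta_H/\alpha$ on $H_z$. Thus $H_z$ is unimodular if $G$ is. Let $N_z\in\{1,2,\dots,\infty\}$ be the number of points of $H[z]$.

\begin{theorem}\label{T2}
Suppose that $H$ acts regularly on $Y$. Then $U$ is square integrable if and only if $\Lambda_z$ is square integrable for almost every $z$. Furthermore:
\begin{itemize}
\item[(i)] If $G$ is non-unimodular, $U$ is reproducing if and only if almost every $\Lambda_z$ is square integrable.
\item[(ii)] If $G$ is unimodular and $U$ is square integrable, then
\begin{equation}\label{dimU}
\dim_GU=\int_Z\dim_{H_z}\Lambda_z\,dz .
\end{equation}
For unimodular $G$, the representation $U$ is reproducing if and only if $\Lambda_z\le N_z\lambda_{H_z}$ for almost every $z$ and the integral in \eqref{dimU} is finite.
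\end{itemize}
\end{theorem}

\begin{proof}
We first show that, for $m\in\{1,\infty\}$,
\begin{equation}\label{contain}
U\le m\lambda_G\iff\Lambda_z\le mN_z\lambda_{H_z}\ \text{ for almost every }z.
\end{equation}
After a Fourier transform in $a$ and multiplication by $\alpha^{-1/2}$, the representation $\lambda_G$ acts on $L^2(\R^n;L^2(H))$ by formula \eqref{Ufib}, with $\lambda_H(h)$ in place of $T_h$. Let $\lambda^Y$ be its part on $L^2(Y;L^2(H))$. Write $\chi_z(a)=e^{-2\pi i\scal za}$, and let $\Ind$ denote induction from $\R^n\rtimes H_z$ to $G$. Disintegrating $dy$, as in Theorem 5 of \cite{DD}, we obtain $U=\int_Z^\oplus U_z\,dz$ and $\lambda^Y=\int_Z^\oplus\lambda^z\,dz$, where
\[
U_z\simeq\Ind(\chi_z\otimes\Lambda_z),\qquad
\lambda^z\simeq\Ind(\chi_z\otimes\lambda_H|_{H_z}).
\]
Now $\lambda_H|_{H_z}\simeq N_z\lambda_{H_z}$. An intertwining operator also intertwines the spectral measures of $\R^n$, which are the systems of imprimitivity of these induced representations. By the imprimitivity theorem \cite[Chapter 6]{Fol}, $U_z\le m\lambda^z$ if and only if $\Lambda_z\le mN_z\lambda_{H_z}$.

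For the same reason, an isometry intertwining $U$ with $m\lambda_G$ takes values in the space of $m\lambda^Y$ and intertwines the two actions of $L^\infty(Z)$. It is therefore decomposable, and $U_z\le m\lambda^z$ almost everywhere.

Conversely, suppose that $U_z\le m\lambda^z$ almost everywhere. After removing a null set and splitting $Z$ into countably many Borel pieces, we may assume that both fields are Borel and act on fixed Hilbert spaces. The isometries $V$ between these spaces form a Polish space in the strong topology. The pairs $(z,V)$ such that $V$ intertwines $U_z$ with $m\lambda^z$ form a Borel set, since it is enough to test a countable dense subset of $G$. The von Neumann selection theorem \cite[Appendix A]{Zim} provides a measurable field of such isometries. Its direct integral embeds $U$ in $m\lambda^Y$. This proves \eqref{contain}.

The case $m=\infty$ is the first assertion, and (i) follows from Theorem~\ref{T1}.

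Let $G$ be unimodular, so that $\Delta_H=\alpha$, and let $\{\eta_i\}$ be an admissible family for $U$. By Lemma~\ref{L3}, \eqref{cald} holds at almost every $z\in Z$. Fix such a point and put $\xi_{i,y}=T_{h(y)}^{-1}(\eta_i)_y\in\cK_z$. The substitution $h\mapsto h^{-1}$ and \eqref{weil} give
\begin{align*}
\|u\|^2&=\sum_i\int_H|\scal u{T_h^{-1}(\eta_i)_{h[z]}}|^2\frac{dh}{\alpha(h)}\\
&=\sum_i\int_{H[z]}\int_{H_z}|\scal u{\Lambda_z(s^{-1})\xi_{i,y}}|^2\,ds\,d\tau_z(y).
\end{align*}
Since $H_z$ is unimodular, we may replace $s^{-1}$ by $s$. Lemma~\ref{L1}(ii), applied to the family $\{\xi_{i,y}\}$, yields
\[
\dim_{H_z}\Lambda_z=\sum_i\int\|(\eta_i)_y\|^2\,d\tau_z(y).
\]
This is a measurable function of $z$ with integral $\sum_i\|\eta_i\|^2$, which proves \eqref{dimU}. The last assertion follows from Lemma~\ref{L1}(ii) and from \eqref{contain} with $m=1$.
\end{proof}

\begin{remark}
If $H_z$ is compact, the condition in (i) is automatic. By \eqref{cptdim}, the integrand in \eqref{dimU} is $\card X_z/\vol H_z$. The inequality $\Lambda_z\le N_z\lambda_{H_z}$ says that each irreducible $\sigma$ occurs in $\Lambda_z$ at most $N_z\dim\sigma=\dim\Ind(\chi_z\otimes\sigma)$ times. These are the criteria of Theorems 9 and 8 of \cite{DD}.
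\end{remark}

\subsection{Arbitrary orbits}
If the action on $Y$ is not regular, the representations $\Lambda_y$ no longer determine the answer (see Section~\ref{ex1}). We look instead at the action on $\R^d$.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] If $H$ acts dissipatively on $\R^d$, then $U$ is square integrable. If $n=d$, the converse holds.
\item[(ii)] If $n=d$ and $G$ is non-unimodular, $U$ is reproducing if and only if $H$ acts regularly on $\R^d$ and almost every point of $\R^d$ has compact stabilizer.
\item[(iii)] If $n=d$, the fibers $X_y$ are finite and $U$ is square integrable, then $H$ acts regularly on $Y$ and almost every $H_y$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\varphi\ge0$ satisfy $\int_H\varphi(h^{-1}.x)\,dh=1$ almost everywhere. Let $\eta$ be a bounded Borel function vanishing outside $K\cap\{\varphi>\varepsilon\}$, where $K\subset X$ is compact and $\varepsilon>0$. Since $\nu_y(K)$ is bounded in $y$, we can write $\eta=\varphi^{1/2}\zeta$ with $\|\zeta_y\|\le C$ for all $y$. By the Cauchy--Schwarz inequality,
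\[
|\scal{f_y}{T_h\eta_{h^{-1}[y]}}|^2\le C^2\int|f(x)|^2\varphi(h^{-1}.x)\,d\nu_y(x).
\]
Integrating over $H\times Y$ and using \eqref{fib}, we see that $\eta$ is Bessel. So a function $f$ orthogonal to all Bessel vectors vanishes almost everywhere on $\{\varphi>0\}$ and, by invariance, on each of its translates. Then $\|f\|^2=\int_H\int|f(x)|^2\varphi(h^{-1}.x)\,dx\,dh=0$, and $U$ is square integrable by Lemma~\ref{L1}.

Let now $n=d$ and let $\{\eta_i\}$ be admissible. The fibers are discrete. For $x\in X_y$ the function $e_x=|\det\Phi_{*x}|^{1/2}1_{\{x\}}$ is a unit vector of $\cK_y$. As $T_h$ is unitary and preserves positivity, $T_he_x=e_{h.x}$. Taking $u=e_x$ in \eqref{cald} gives $\int_H\varphi(h^{-1}.x)\,dh=1$ almost everywhere, with
\[
\varphi(x)=|\det\Phi_{*x}|^{-1}\sum_i|\eta_i(x)|^2.
\]

(ii) This follows from (i), (F) and Theorem~\ref{T1}.

(iii) With $\varphi$ as above, put $\tilde\varphi(y)=\sum_{x\in X_y}\varphi(x)$. Then $\int_H\tilde\varphi(h^{-1}[y])\,dh=\card X_y$ for almost every $y$, and (F) applies.
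\end{proof}

\subsection{The phase space criterion}
By a real algebraic group we mean the group of real points of a linear algebraic group over $\R$. We call a closed connected subgroup $R$ \emph{split} if it lies in a connected $\R$-split solvable algebraic subgroup. Such a group is triangularizable over $\R$ in every rational representation. It is simply connected and completely solvable, and it has no nontrivial compact subgroup. The following lemma is proved in the Appendix.

\begin{lemma}\label{L4}
Let $S$ be a closed amenable subgroup of a real algebraic group. The Zariski closure of $S$ contains closed subgroups
\[
S\supset S_1\subset S_2\supset R
\]
such that $S_2$ is solvable, $R$ is split and the three inclusions are cocompact.
\end{lemma}

Since $S$ and $S_2$ are amenable, the three compact quotients have finite invariant measures. The modular functions therefore agree along each inclusion. A positive character which is trivial on a cocompact subgroup is trivial, so $S$ is unimodular if and only if $R$ is. By Lemmas~\ref{L1}(iii) and~\ref{L2}(ii), square integrability, finiteness of the dimension and dissipativity also pass from $S$ to $R$ and back, for any representation or action of the ambient group. We refer to this as the \emph{transfer principle}.

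A split group $R$ is of type I. The orbit method identifies $\widehat R$ with the Borel space $\fr^*/R$ of coadjoint orbits, and we write $\kappa:\fr^*\to\widehat R$ for the quotient map. A representation is square integrable if and only if its spectral measure class on $\widehat R$ is absolutely continuous with respect to that of $\lambda_R$. We use three known facts.
\begin{itemize}
\item[(E1)] If a simply connected completely solvable group acts linearly by real triangular matrices, the stabilizers are connected and the orbits are locally closed \cite[Chapter I]{Ber}. Adding a coordinate gives the same for affine actions with triangular linear part.
\item[(E2)] Let $L\subset R$ be closed and connected, and let $\chi(\exp A)=e^{2\pi i\ell(A)}$ be a character of $L$, with $\ell\in\fr^*$. The spectral class of $\Ind_L^R\chi$ is the image under $\kappa$ of the Lebesgue class of $\ell+\mathfrak l^\perp$ \cite{Fuj}. In particular, the Plancherel class is the image of the Lebesgue class of $\fr^*$.
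\item[(E3)] If $R$ is unimodular, its Plancherel measure $m$ is determined by $d\ell=\int\beta_\cO\,dm(\cO)$, where $\beta_\cO$ is the canonical symplectic measure of the orbit $\cO$ \cite{DR}. The representation $\int_E^\oplus\sigma\,dm(\sigma)$ is reproducing only if $m(E)<\infty$ \cite[Theorem 4.22]{F05}.
\end{itemize}

Fix an integer $k$. Let $\cP$ be the real algebraic group of pairs $(p,h)$, where $p$ is a real polynomial on $\R^d$ of degree at most $k$ and $h$ is an invertible affine map, with product $(p,h)(p',h')=(p+p'\circ h^{-1},hh')$. Let $M\subset\R^d$ be a nonempty real algebraic set which is a smooth submanifold. The algebraic subgroup $\cP_M=\{(p,h):hM=M\}$ acts on the square integrable half-densities of $M$, and on $T^*M$, by
\[
\Pi(p,h)f=e^{2\pi ip}\,h_*f,\qquad
(p,h).(x,\xi)=(hx,\ {}^th_*^{-1}\xi+dp_{hx}).
\]
The second action preserves the Liouville measure.

For a split group acting transitively on $M$, part (i) below is essentially the theorem of Currey and Oussa \cite{CO}. We follow their idea of combining (E2) with a rank computation.

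\begin{proposition}\label{P1}
Let $S$ be a closed amenable subgroup of $\cP_M$.
\begin{itemize}
\item[(i)] The representation $\Pi|_S$ is square integrable if and only if $S$ acts dissipatively on $T^*M$.
\item[(ii)] Suppose either that $p=0$ for all $(p,h)\in S$, or that $M=\R^d$, every $p$ is a quadratic form and every $h$ is linear. If $S$ is unimodular and noncompact and $\Pi|_S$ is square integrable, then $\dim_S\Pi=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Each alternative in (ii) defines an algebraic subgroup of $\cP_M$. By the transfer principle we may thus assume throughout that $S=R$ is split.

An element $A\in\fr$ is a pair $(p_A,v_A)$ consisting of a polynomial and an affine vector field tangent to $M$. Define the moment map $J:T^*M\to\fr^*$ by
\[
J(x,\xi)(A)=p_A(x)-\scal\xi{v_A(x)}.
\]
It is equivariant. Indeed, the same formula on the Lie algebra of $\cP_M$ is clearly equivariant under the elements $(0,h)$, and it is so under $(p,e)$ because $\Ad(p,e)A=(p_A+v_Ap,v_A)$. Up to sign, the Hamiltonian vector field of $J(\cdot)(A)$ is the generator of the action of $A$ on $T^*M$. Hence $w$ is a critical point of $J$ if and only if the stabilizer $R_w$ has positive dimension.

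We compute the spectral class of $\Pi|_R$. By (E1), the orbits in $M$ are locally closed and the stabilizers $R_x$ are connected. Disintegration over the orbits exhibits $\Pi|_R$ as a direct integral of the representations $\Ind_{R_x}^R\chi_x$, where $\chi_x(p,h)=e^{2\pi ip(x)}$. The affine map $J(x,\cdot)$ sends $T_x^*M$ onto
\[
\{\ell\in\fr^*:\ell(A)=p_A(x)\text{ for all }A\in\fr_x\}.
\]
By (E2), the spectral projection of $\Ind_{R_x}^R\chi_x$ for a Borel set $E\subset\widehat R$ vanishes if and only if $\{\xi:\kappa J(x,\xi)\in E\}$ is null in $T_x^*M$. The spectral projections of a direct integral are the direct integrals of the spectral projections. By Fubini's theorem,
\begin{equation}\label{spec}
\text{the spectral class of $\Pi|_R$ is the image of the Liouville class under $\kappa J$.}
\end{equation}

(i) By \eqref{spec}, $\Pi|_R$ is square integrable if and only if $J^{-1}(N)$ is null for every invariant null Borel set $N\subset\fr^*$. Let $C$ be the critical set of $J$. If $C$ is null this condition holds, because submersions pull null sets back to null sets. If $C$ is not null it fails for $N=J(C)$, which is $\sigma$-compact, invariant, and null by Sard's theorem. Thus $\Pi|_R$ is square integrable if and only if almost every $R_w$ is discrete.

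Now apply (E1) to the affine action of $R_x$ on $T_x^*M$. It shows that every $R_w$ is connected. The part of $T^*M$ over the locally closed orbit $Rx$ is the bundle $R\times_{R_x}T_x^*M$, so it also shows that the $R$-orbits in $T^*M$ are locally closed. Therefore the action on $T^*M$ is regular, and $R_w$ is discrete if and only if it is trivial, if and only if it is compact. We conclude by (F).

(ii) For $t>0$ we have $J(x,t\xi)=tJ(x,\xi)$ in the first case and $J(\sqrt t\,w)=tJ(w)$ in the second. By \eqref{spec}, the spectral class is invariant under the dilations of $\fr^*/R$. Being absolutely continuous, it is the class of $m|_E$ for a Borel set $E$ with $m(E)>0$, and $tE=E$ up to null sets.

Let $2j$ be the generic dimension of the coadjoint orbits. Dilation by $t$ multiplies Lebesgue measure by $t^{\dim R}$ and the generic symplectic measures by $t^j$. So (E3) gives
\[
m(E)=m(tE)=t^{\dim R-j}m(E).
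\]
Since $R$ is nontrivial, $\dim R>j$, and hence $m(E)=\infty$. The representation $\int_E^\oplus\sigma\,dm(\sigma)$ is contained in both $\Pi|_R$ and $\lambda_R$. If $\dim_R\Pi$ were finite, this representation would be reproducing by Lemma~\ref{L1}(ii), contrary to (E3).
\end{proof}

We say that the data are \emph{polynomial} if $H$ is a closed group of affine maps of $\R^d$ and $\Phi$ is a polynomial map. The group $G$ then acts on the phase space $\R^{2d}$ by the measure preserving maps
\[
(a,h).(x,\xi)=\bigl(h.x,\ {}^th_*^{-1}\xi-{}^t\Phi_{*h.x}\,a\bigr).
\]
Consider the condition
\begin{equation}\label{P}\tag{P}
\int_Ge^{-|g.w|^2}\,dg<\infty\qquad\text{for almost every }w\in\R^{2d}.
\end{equation}
By Lemma~\ref{L2} and (F), it means that $G$ acts regularly on $\R^{2d}$ with almost all stabilizers compact. If $H$ has finite index in a real algebraic group, all orbits are locally closed, and only the stabilizers need to be checked.

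\begin{theorem}\label{T4}
Let the data be polynomial, and assume one of the following:
\begin{itemize}
\item[(a)] $H$ acts regularly on $Y$ and almost every $H_y$ is amenable;
\item[(b)] $H$ is amenable.
\end{itemize}
Then $U$ is square integrable if and only if \eqref{P} holds. If $G$ is non-unimodular, $U$ is reproducing if and only if \eqref{P} holds. If $G$ is unimodular, $U$ is reproducing if and only if $n=d$, the action on $Y$ is regular with almost all stabilizers compact, and the conditions of Theorem~\ref{T2}(ii) hold.
\end{theorem}

\begin{proof}
In both cases the non-unimodular statement follows from the first assertion and Theorem~\ref{T1}. Sufficiency in the unimodular statement is Theorem~\ref{T2}.

(a) By Sard's theorem almost every $z\in Z$ is a regular value. Then $X_z=\Phi^{-1}(z)$ is a smooth algebraic set, and $u\mapsto u\,\nu_z^{1/2}$ identifies $\Lambda_z$ with $\Pi|_{H_z}$ for $M=X_z$. By Theorem~\ref{T2} and Proposition~\ref{P1}(i), $U$ is square integrable if and only if $H_z$ acts dissipatively on $T^*X_z$ for almost every $z$.

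Let $\Omega_z=\Phi^{-1}(H[z])\times\R^d$, with the measure $\bigl(\int\nu_y\,d\tau_z(y)\bigr)\otimes d\xi$. This measure is $G$-invariant, since $h$ multiplies the two factors by $\beta(h)$ and $\beta(h)^{-1}$. These measures disintegrate the Lebesgue measure of $\R^{2d}$, so $e^{-|w|^2}$ is integrable on almost every $\Omega_z$. By Lemma~\ref{L2}(i), \eqref{P} holds if and only if $G$ acts dissipatively on almost every $\Omega_z$.

For $x\in X_z$ the subgroup $\R^n$ acts freely on $\{x\}\times\R^d$, and its orbits are the fibers of the restriction map $\R^d\to T_x^*X_z$. Hence the $G$-orbits in $\Omega_z$ correspond bijectively to the $H_z$-orbits in $T^*X_z$. This correspondence preserves invariant Borel sets and invariant null sets. Moreover, $(a,h)\mapsto h$ is an isomorphism between the stabilizer of $(x,\xi)$ and that of its image in $T^*X_z$. By (F), one action is dissipative if and only if the other is. This proves the first assertion.

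Suppose that $G$ is unimodular, $U$ is square integrable and $\dim_GU<\infty$. By \eqref{dimU}, $\dim_{H_z}\Lambda_z<\infty$ for almost every $z$. Then $H_z$ is compact by Proposition~\ref{P1}(ii), and $\dim\cK_z<\infty$ by \eqref{cptdim}. Therefore $n=d$.

(b) The components of $\Phi$ are linearly independent, since $\Phi$ has regular points. So $(a,h)\mapsto(-\scal\Phi a,h)$ embeds $G$ in $\cP$ as a closed amenable subgroup, and $U=\Pi|_G$ for $M=\R^d$. The first assertion follows from Proposition~\ref{P1}(i).

Suppose that $G$ is unimodular and $U$ is reproducing. The span of the components of $\Phi$ is invariant under the Zariski closure of $H$. Thus $h[\cdot]$ extends to a rational representation of that closure, for which $\Phi$ is still equivariant. Apply Lemma~\ref{L4} to $H$ and form the semidirect products of the four groups with $\R^n$. By the transfer principle, $\R^n\rtimes R$ is unimodular and its mock metaplectic representation is square integrable of finite dimension. By (E1), $R$ satisfies (a), so $n=d$ by the previous case. The fibers $X_y$ are now discrete semialgebraic sets, hence finite. Theorems~\ref{T3}(iii) and~\ref{T2}(ii) give the remaining conditions.
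\end{proof}

\subsection{Subgroups of the symplectic group}
Let $\omega$ be the metaplectic representation. Statements about its restriction to a subgroup of $Sp(d,\R)$ refer to the preimage of that subgroup in the double cover. Bessel vectors and admissible families depend only on the moduli of the coefficients, so phase factors play no role.

\begin{theorem}\label{T5}
Let $G$ be a closed amenable subgroup of $Sp(d,\R)$, acting linearly on $\R^{2d}$. Then $\omega|_G$ is square integrable if and only if \eqref{P} holds. It is reproducing if and only if $G$ is non-unimodular and \eqref{P} holds.
\end{theorem}

\begin{proof}
Let $R\subset Sp(d,\R)$ be the split group given by Lemma~\ref{L4}. It preserves a line $l$ and is triangularizable on $l^\perp/l$. By induction it preserves a Lagrangian subspace. After a conjugation, its elements therefore have the form
\[
\begin{bmatrix}h&0\\\sigma h&{}^th^{-1}\end{bmatrix},\qquad\sigma={}^t\sigma.
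\]
Up to a phase, $\omega$ sends this matrix to $\Pi(p,h)$, where $M=\R^d$ and $p(x)=\frac12\scal{\sigma x}x$; see Example 3 of \cite{DD}. Its linear action on $\R^{2d}$ is the action of $(p,h)$ on $T^*\R^d$. The first assertion follows from Proposition~\ref{P1}(i), the transfer principle and Lemma~\ref{L2}(i).

For non-unimodular $G$ we conclude by Theorem~\ref{T1}. If $G$ were unimodular and reproducing, then $R$ would be unimodular with $\dim_R\Pi<\infty$. This contradicts Proposition~\ref{P1}(ii) if $R$ is nontrivial, and \eqref{cptdim} if $R$ is trivial.
\end{proof}

The bound below was proved in \cite{CDNT10}, and shown there to be optimal, for subgroups that satisfy the sufficient condition on the Wigner distribution. For non-unimodular groups we can dispense with that condition.

\begin{corollary}\label{dimension}
Every closed non-unimodular reproducing subgroup $G$ of $Sp(d,\R)$ has dimension at most $d^2+1$.
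\end{corollary}

\begin{proof}
The Lie algebra $\mathfrak g$ is an ideal in the Lie algebra of the Zariski closure $\overline G$. If $\overline G$ were reductive, $|\det\Ad(\cdot)|_{\mathfrak g}|$ would be trivial on its identity component, hence on $\overline G$, and $G$ would be unimodular. So the unipotent radical of $\overline G$ is nontrivial. Let $W\ne\R^{2d}$ be its space of fixed vectors. The symplectic complement $W^\perp$ is nonzero and invariant, so it contains a nonzero fixed vector. Hence $G$ preserves the isotropic subspace $W\cap W^\perp$, of some dimension $j\in\{1,\dots,d\}$.

The stabilizer of this subspace has maximal compact subgroup $O(j)\times U(d-j)$. By the Iwasawa decomposition it contains a split subgroup $B$ of codimension
\[
\tfrac12j(j-1)+(d-j)^2\le(d-1)^2.
\]
The restriction of $\omega$ to $G\cap B$ is square integrable by Lemma~\ref{L1}(iii). By Theorem~\ref{T5}, almost every point of $\R^{2d}$ has compact, hence trivial, stabilizer in $G\cap B$. Thus $\dim(G\cap B)\le2d$, and $\dim G\le(d-1)^2+2d=d^2+1$.
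\end{proof}

\section{Examples}\label{examples}

\subsection{Dense orbits}\label{ex1}
Let $\R^3=\C\times\R$ and $\Phi(\zeta,u)=\zeta^2\in\C$. For $c\in\{1,2\}$, let $H=\R\times\mathbb Z$ act by
\[
(t,k).(\zeta,u)=(e^{t+ik}\zeta,\ c^ku),\qquad(t,k)[y]=e^{2t+2ik}y.
\]
The group $G$ is non-unimodular. The action on $Y=\C\setminus\{0\}$ is free and ergodic, and its orbits are dense and null. Consequently $\lambda_G$ generates a factor which is not of type I, and neither \cite{DD} nor \cite{F02} applies.

If $c=2$, then $G$ is a closed triangular subgroup of $Sp(3,\R)$ and $H$ acts properly on $\{\zeta u\ne0\}$. So $U$ is reproducing by Theorems~\ref{T3}(i) and~\ref{T1}. If $c=1$, then $U$ is a multiple of the representation attached to $\zeta\mapsto\zeta^2$ on $\C$, and it is not square integrable by Theorem~\ref{T3}(iii). The group $G$, the action on $Y$ and the representations $\Lambda_y$ are the same in the two cases. Hence regularity cannot be omitted in Theorem~\ref{T2}.

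\subsection{Noncompact abelian stabilizers}
Let $d=3$, $\Phi(x)=x_1^2$, and let $H=\R_+\times\R^2$ act by
\[
(t,b,c).x=t\,(x_1,\ x_2,\ x_3+bx_1+cx_2).
\]
Here $H_y=\R^2$. Every point of $\R^3$ also has a noncompact stabilizer, so the action on $\R^3$ is not dissipative. Suppose that $(a,t,b,c)$ fixes $(x,\xi)$, with $x_1\xi_3\ne0$. Then
\[
t=1,\qquad bx_1+cx_2=0,\qquad c\,\xi_3=0,\qquad b\,\xi_3+2ax_1=0,
\]
so $a=b=c=0$. Thus \eqref{P} holds. Since $G$ is non-unimodular, $U$ is reproducing by Theorem~\ref{T4}. In particular, the converse in Theorem~\ref{T3}(i) fails for $n<d$.

\subsection{A non-amenable stabilizer}
Let $\R^{12}=\mathbb H^3$, let $\Phi(x)=|x_1|^2+|x_2|^2-|x_3|^2$, and let $H=\R_+\times S$. Here $\R_+$ acts by dilations and $S=Sp(2,1)$ is the quaternionic unitary group of $\Phi$. Then $G$ is a non-unimodular triangular subgroup of $Sp(12,\R)$, of finite index in an algebraic group, and $H_y=S$ for $y\ne0$.

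Use $\Phi$ to identify covectors with vectors. If $\Phi(x)\neq0$, the stabilizer of $(x,\xi)$ in $G$ is the subgroup of $S$ fixing both vectors. Generically they span a nondegenerate quaternionic plane, so the stabilizer is the compact group $Sp(1)$. Hence \eqref{P} holds.

Nevertheless $U$ is not square integrable. The normalized Gaussian $\phi$ is fixed by the maximal compact subgroup $Sp(2)\times Sp(1)$ of $S$. The hyperbolic rotation $a_t\in S$ is symmetric, with eigenvalues $e^t,1,e^{-t}$, each of multiplicity four. Therefore
\[
\scal{U_{a_t}\phi}\phi=(\cosh t)^{-4}.
\]
The positive roots $t$ and $2t$ have multiplicities $4$ and $3$, so the Harish-Chandra function satisfies $\Xi(a_t)\le C(1+t)e^{-5t}$ for $t\ge0$. In a representation weakly contained in $\lambda_S$, the coefficient of a unit spherical vector is bounded by $\Xi$ \cite[Theorem 2]{CHH}. So $U|_S$ is not square integrable, and by Lemma~\ref{L1}(iii) neither is $U$.

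Thus amenability cannot be omitted in Theorems~\ref{T4} and~\ref{T5}. Related quaternionic examples occur in the study of tempered homogeneous spaces \cite{BK}.

\appendix
\section{Amenable linear groups}
Replacing a solvable group by a connected or a split one through cocompact inclusions is a familiar device, see \cite{FG,Cor}. We need all the groups to stay inside the Zariski closure, so we give the argument.

\begin{proof}[Proof of Lemma~\ref{L4}]
Let $\mathfrak k$ be the quotient of the Lie algebra of $S$ by its radical. Since $S$ is amenable, $\mathfrak k$ is compact semisimple or zero \cite[Section 4.1]{Zim}. The image of $S$ in the compact group $\operatorname{Aut}\mathfrak k$ is open, hence compact. The kernel $S'$ is therefore cocompact in $S$. Its identity component is solvable and its group of components is discrete and amenable, so it has no non-abelian free subgroup. By the Tits alternative \cite{Tits}, $S'$ is virtually solvable.

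Let $B$ be the identity component, in the Lie topology, of the Zariski closure of $S'$. Put $S_1=S'\cap B$. This subgroup has finite index in $S'$ and is Zariski dense in $B$. The structure theory of solvable algebraic groups gives $B=(T\times D)\ltimes N$. Here $T$ is a compact torus, $D$ is the identity component of an $\R$-split torus, and $N$ is unipotent.

Let $N_1\subset N$ be the group of real points of the derived algebraic group of $B$. The commutators of $S_1$ generate a Zariski dense subgroup of $N_1$. A closed Zariski dense subgroup of a real unipotent group is cocompact \cite[Theorem 2.1]{Rag}, so $N_1=K(S_1\cap N_1)$ for some compact set $K$. It follows that $N_1S_1=KS_1$ is closed and contains $S_1$ as a cocompact subgroup.

The abelian group $B/N_1$ is $T\times V$, where $V=DN/N_1$ is a vector group. Let $W$ be the linear span of the projection of $S_1$ to $V$. Let $R$ be the preimage of $W$ in $DN$, and let $S_2=TR$ be the preimage of $T\times W$ in $B$. Then $R$ is split and is cocompact in the closed solvable group $S_2$. The closed subgroup $N_1S_1/N_1$ of $T\times W$ is cocompact, because its projection spans $W$. Hence $S_1$ is cocompact in $S_2$.
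\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDM} G.~S. Alberti, F. De Mari, E. De Vito and L. Mantovani, Reproducing subgroups of $Sp(2,\R)$. Part II: admissible vectors, arXiv:1212.2743.

\bibitem{AP} N. Avraham-Re'em and G. Peterzil, The Hopf decomposition of locally compact group actions, arXiv:2406.17137.

\bibitem{BK} Y. Benoist and T. Kobayashi, Tempered homogeneous spaces III, \emph{J. Lie Theory} 31 (2021).

\bibitem{Ber} P. Bernat et al., \emph{Repr\'esentations des groupes de Lie r\'esolubles}, Dunod, Paris, 1972.

\bibitem{CDNT06} E. Cordero, F. De Mari, K. Nowak and A. Tabacco, Analytic features of reproducing groups for the metaplectic representation, \emph{J. Fourier Anal. Appl.} 12 (2006), 157--180.

\bibitem{CDNT10} E. Cordero, F. De Mari, K. Nowak and A. Tabacco, Dimensional upper bounds for admissible subgroups for the metaplectic representation, \emph{Math. Nachr.} 283 (2010), 982--993.

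\bibitem{Cor} Y. de Cornulier, Dimension of asymptotic cones of Lie groups, \emph{J. Topol.} 1 (2008), 342--361.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, \emph{J. Reine Angew. Math.} 387 (1988), 97--110.

\bibitem{CO} B. Currey and V. Oussa, Admissibility for monomial representations of exponential Lie groups, \emph{J. Lie Theory} 22 (2012); arXiv:1111.4727.

\bibitem{DD} F. De Mari and E. De Vito, A mock metaplectic representation, arXiv:1109.5533.

\bibitem{DR} M. Duflo and M. Ra\"{\i}s, Sur l'analyse harmonique sur les groupes de Lie r\'esolubles, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 9 (1976), 107--144.

\bibitem{Eff} E.~G. Effros, Transformation groups and $C^*$-algebras, \emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem{Fol} G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{FG} D. Fried and W.~M. Goldman, Three-dimensional affine crystallographic groups, \emph{Adv. Math.} 47 (1983), 1--49.

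\bibitem{F02} H. F\"uhr, Admissible vectors for the regular representation, \emph{Proc. Amer. Math. Soc.} 130 (2002), 2959--2970.

\bibitem{F05} H. F\"uhr, \emph{Abstract harmonic analysis of continuous wavelet transforms}, Lecture Notes in Math. 1863, Springer, 2005.

\bibitem{F10} H. F\"uhr, Generalized Calder\'on conditions and regular orbit spaces, \emph{Colloq. Math.} 120 (2010), 103--126.

\bibitem{FR} H. F\"uhr and N. Rashidi, Translation complete subgroups of affine Weyl-Heisenberg groups and their generalized wavelet systems, arXiv:2603.29553.

\bibitem{Fuj} H. Fujiwara, Repr\'esentations monomiales des groupes de Lie r\'esolubles exponentiels, in \emph{The orbit method in representation theory}, Progr. Math. 82, Birkh\"auser, 1990, 61--84.

\bibitem{GW} F. G\'omez-Cubillo and S. Wickramasekara, Admissible vectors and Hilbert algebras, arXiv:1812.00092.

\bibitem{KL} A. Kleppner and R.~L. Lipsman, The Plancherel formula for group extensions, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 5 (1972), 459--516.

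\bibitem{MO} K. Maeda and Y. Oshima, Square integrability of regular representations on reductive homogeneous spaces, arXiv:2601.02188.

\bibitem{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Rie} M.~A. Rieffel, Integrable and proper actions on $C^*$-algebras, and square-integrable representations of groups, \emph{Expo. Math.} 22 (2004), 1--53.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972), 250--270.

\bibitem{Zim} R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
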